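\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\e}{\mathfrak e}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}

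\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}\ }
\newenvironment{stm}[1]{\par\bigskip\noindent{\bf #1}\quad\itshape}{\par\smallskip}
\newenvironment{pf}{\par\noindent{\bf Proof.}\quad}{\hfill$\blacksquare$\par\medskip}

\title{The Jordan--Lie Functor and the Deformations of Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
A symmetric space has {\it homotopes}, or {\it conformal deformations}, when its
curvature comes from a Jordan triple system. We show that this Jordan structure can be
recovered from Lie theory, with no assumption of semisimplicity. A Lie triple system with
a Peirce grading having four full indices comes, up to central isogeny, from a unique
graded Jordan triple system; this holds in any dimension and over any ring containing
$1/6$. In finite dimension and characteristic zero we determine the image and the fibers
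of the Jordan--Lie functor for all perfect Lie triple systems whose simple Levi factors
have rank at least six. Finally, if the simple part of a perfect homotope of matrix type
has dimension greater than $36$, then {\it all} its deformations in the sense of
Gerstenhaber are conformal.

\bigskip\noindent{\bf Contents:}

0. Introduction

1. Peirce gradings and associative coordinates

2. Inverting the Jordan--Lie functor

3. Image and fibers in finite dimension

4. Deformations of homotopes

5. Some examples

Appendix A: Finite-dimensional structure theory

\bigskip\noindent{\bf AMS-classification:} 17C37, 17A40; Secondary: 17B70, 14D15, 53C35

\medskip\noindent{\bf Key words:} Jordan--Lie functor, Lie triple system, Jordan triple
system, symmetric space, homotope, contraction, Peirce grading.

\section*{0. Introduction}

\para{0.1. Two problems.}
The {\it Jordan--Lie functor} turns a Jordan triple system (JTS) $(V,T)$ into the Lie
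triple system (LTS)
\[
[x,y,z]=T(x,y,z)-T(y,x,z). \tag{0.1}
\]
Bertram [Be08] showed that a symmetric space whose curvature has this form belongs to a
global family of spaces $M_\alpha$, its conformal deformations. They integrate the
homotopes $T_\alpha(x,y,z)=T(x,\alpha y,z)$. In that theory $T$ is an additional datum,
and the conformal deformations are a special class among the deformations of
Gerstenhaber [G64]. This leads to two problems.
\begin{itemize}
\item[(I)] Which Lie triple systems come from a Jordan triple system, and in how many ways?
\item[(II)] Which deformations of a symmetric space are conformal?
\end{itemize}
Problem (I) is a central theme of [Be00]. For simple objects of finite dimension it is
settled by classification ([Ne85], [Be00]), and for compact spaces by Loos' theorem on
cubic unit lattices ([Lo85]; a new proof is in [EHQ25]). These results concern reductive
spaces, and so they leave out most homotopes. As to (II), Bertram and Bieliavsky
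[BeBi10a,b] have classified the homotopes of the classical spaces. Their classification
takes place within Jordan theory and does not say how the homotopes lie in the variety of
all Lie triple systems.

In (I) one has to allow for centers: $\GL(n)/{\rm O}(n)$ is in the image of the functor,
whereas ${\rm SL}(n)/{\rm SO}(n)$ in general is not. We therefore work with the derived
system $V'=[V,V,V]$, and we call two perfect LTS {\it isogenous} if their quotients by
their centers are isomorphic. Our results are the following. In (B)--(D), dimensions are
finite and the base field is algebraically closed of characteristic zero.
\begin{itemize}
\item[(A)] An LTS whose standard imbedding is generated by the off-diagonal part of a
Peirce grading with four full indices is isogenous to $V'$ for a unique tight
Peirce graded JTS $V$ (Th.\ 2.3). The dimension is arbitrary, and the base is any ring
containing $1/6$. Three indices do not suffice.
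\item[(B)] A perfect LTS whose simple Levi factors have rank $\ge 6$ is isogenous to some
$V'$ if and only if its restricted root systems are classical and all restricted weights
are of the form $0,\pm\eps_i,\pm\eps_i\pm\eps_j$. There is then a smallest such $V$,
unique up to a unique isomorphism (Th.\ 3.3).
\item[(C)] An LTS of dimension $n$ which is generated as an ideal by a simple subsystem of
dimension $d\ge 18\,n^{2/3}$ is isogenous to some $V'$ (Th.\ 3.5); the exponent $2/3$ is
best possible. If instead $d>248$ and $n-d\le d/16$, it is a central quotient of the
derived system of a homotope of matrix type (Th.\ 4.6).
\item[(D)] The derived systems of the homotopes of matrix type with simple part of
dimension $>36$ form a smooth open subset of the scheme of all Lie triple systems. All
their deformations are conformal (Th.\ 4.4).
\end{itemize}
Statements (B) and (D) descend to $\R$. In [Be08, 0.1] it is remarked that no purely
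Lie-theoretic notion of homotopy is known; (C) and (D) provide one in the range that they
cover. We do not treat non-perfect systems, the small ranks excluded in (B), or the
deformations of homotopes of spin factors and exceptional Jordan systems.

\para{0.2. Example: skew-symmetric matrices.}
Let $D$ be an algebra with involution and put $a[ij]=aE_{ij}-a^*E_{ji}$ for $a\in D$. For
distinct indices,
\[
\big[a[ij],b[jk]\big]=(ab)[ik],\qquad \big[a[ij],c[kl]\big]=0 .
\]
Thus the Lie bracket remembers the product of $D$. Moreover, the Jacobi identity for
$a[12]$, $b[23]$, $c[34]$ reads $(ab)c=a(bc)$. With four indices, associativity is
therefore a consequence of the Lie structure, just as Desargues' theorem is a consequence
of the incidence axioms in dimension three. Once the associative product is available, so
is the Jordan triple product $xyz+zyx$. For homotopes this argument has to be carried out
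without matrix units, since the blocks differ from each other and some of them are
nilpotent.

This way of obtaining coordinates is well known. It appears in the theory of Steinberg
unitary Lie algebras of Allison and Faulkner [AF93] and in the theory of root graded Lie
algebras ([BM92], [ABG02]). Baranov and Zalesskii [BZ01] related perfect
finite-dimensional Lie algebras to associative algebras with involution by conditions on
their representations. Voronetsky [Vo23] replaced Weyl elements by idempotency conditions
in the case of groups. Our Theorem 1.3 is a variant of these results, which we prove in
the form that we need. What we claim as new are its consequences (A)--(D).

\para{0.3. Plan of this work.}
Chapter 1 constructs the associative coordinates. Chapter 2 proves existence and
uniqueness of the Jordan structure in the presence of a grading. In Chapter 3 we find such
gradings in finite dimension and remove them from the statements. Chapter 4 deals with
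Problem (II). Chapter 5 contains examples which show the limits of the theorems, and two
applications to points raised in [Be08]. The results from the literature used in Chapters
3 and 4 are stated in Appendix A.

\para{Notation.}
In Chapters 1 and 2, $\K$ is a commutative ring containing $1/6$. Associative algebras need
not have a unit. If $A$ has an involution $*$, then $\fu(A)$ is the Lie algebra of its skew
elements. A symmetric Lie algebra is a Lie algebra with an automorphism $\sigma$,
$\sigma^2=1$. If $\sigma$ acts on a module $N$, its eigenspaces $N^+$ and $N^-$ are the
{\it even} and {\it odd} parts. For an LTS $\q$ we write $R(x,y)z=[x,y,z]$, and
\[
\g(\q)=R(\q,\q)\oplus\q,\qquad \q'=[\q,\q,\q],\qquad Z(\q)=\{x\mid R(x,\q)=0\}
\]
are the standard imbedding, the derived system and the center. For a JTS these symbols
refer to (0.1); the operators $R(x,y)$ are then derivations of $T$. We often use the
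following remark.
\begin{itemize}
\item[(P)] If $\fl$ is a perfect Lie algebra, then $\fl/Z(\fl)$ has trivial center. If $\fl$
is moreover symmetric and generated by $\q=\fl^-$, an element whose brackets with $\q$ are
central is therefore central itself. In this case $\q$ is perfect, $Z(\q)=Z(\fl)^-$, and
$\fl/Z(\fl)=\g(\q/Z(\q))$.
\end{itemize}

\section*{1. Peirce gradings and associative coordinates}

\para{1.1. Peirce gradings.}
Let $I$ be a set and $\Gamma$ the $\Z/(2)$-vector space with basis $(\delta_i)_{i\in I}$. A
{\it Peirce grading} of a symmetric Lie algebra $\g$ is a $\sigma$-stable $\Gamma$-grading
of the form
\[
\g=\g_\circ\oplus\bigoplus_{\{i,j\},\ i\ne j}\g_{ij},
\]
where $\g_\circ$ has degree $0$ and $\g_{ij}=\g_{ji}$ has degree $\delta_i+\delta_j$. For
distinct indices we have $[\g_{ij},\g_{jk}]\subset\g_{ik}$ and $[\g_{ij},\g_{kl}]=0$. The
{\it off-diagonal} spaces $\g_{ij}$ generate a subalgebra $\e(\g)$, which is an ideal. An
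index $m$ is {\it full} if
\[
\g_{ij}=[\g_{im},\g_{mj}]\quad\text{whenever $i,j,m$ are distinct.}
\]
We call the grading {\it Desarguesian} if at least four indices are full. Then $\e(\g)$ is
perfect. A {\it Peirce equivalence} from $\g$ to $\fl$ is a family of $\sigma$-equivariant
linear bijections $\g_{ij}\to\fl_{ij}$ which respects the brackets
$\g_{ij}\times\g_{jk}\to\g_{ik}$ for distinct $i,j,k$.

Let $\hat\g$ be the Lie algebra generated by copies of the modules $\g_{ij}$, subject to
the relations that $[x,y]$ has the same value as in $\g$ whenever $x\in\g_{ij}$,
$y\in\g_{kl}$ and $\{i,j\}\neq\{k,l\}$. It is symmetric and $\Gamma$-graded, and it
depends on $\g$ only up to Peirce equivalence.

\begin{stm}{Lemma 1.2.}
If the grading is Desarguesian, then $\hat\g$ is perfect and is spanned by the generators
$\g_{ij}$ and the brackets $[\g_{ij},\g_{ij}]$. The kernel of $\hat\g\to\e(\g)$ is central
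and of degree $0$.
\end{stm}

\begin{pf}
The modules $\g_{ij}$ inject into $\hat\g$, because they inject into $\g$. Let
$x,y\in\g_{ij}$. By the relations, $\ad[x,y]$ preserves $\g_{kl}$ in $\hat\g$ for
$\{k,l\}\ne\{i,j\}$. Hence it also preserves $\g_{ij}=[\g_{im},\g_{mj}]$, where
$m\neq i,j$ is full. The span in the statement is thus stable under the generators, and so
it is all of $\hat\g$. It follows that the kernel has degree $0$. Its bracket with
$\g_{ij}$ lies both in the kernel and in $\g_{ij}$, and hence vanishes. Perfectness
follows from fullness.
\end{pf}

\begin{stm}{Theorem 1.3.}
Let $\g$ have a Desarguesian Peirce grading. Then there is an associative algebra
$A=\bigoplus_{i,j\in I}A_{ij}$ with an involution $*$ and a commuting automorphism $\sigma$,
$\sigma^2=1$, such that
\[
A_{ij}A_{jl}\subset A_{il},\qquad A_{ij}A_{kl}=0\ \ (j\neq k),\qquad
A_{ij}^*=A_{ji},\qquad \sigma A_{ij}=A_{ij},
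\]
and with the following properties.
\begin{itemize}
\item[\rm(1)] $\g$ is Peirce equivalent to $\fu(A)$, where
$\fu(A)_{ij}=\{a-a^*\mid a\in A_{ij}\}$.
\item[\rm(2)] If $m\ne i$ is full, then $A_{ii}=A_{im}A_{mi}$, and an element $c\in A_{ii}$
with $cA_{im}=0=A_{mi}c$ is zero.
\end{itemize}
\end{stm}

\begin{pf}
For each ordered pair $i\neq j$ let $A_{ij}$ be a copy of $\g_{ij}$. If $a\in A_{ij}$ is the
copy of $x$, let $a^*\in A_{ji}$ be the copy of $-x$. For distinct $i,j,k$, the bracket
defines a product $A_{ij}\times A_{jk}\to A_{ik}$, and $(ab)^*=b^*a^*$. Since
$[\g_{ij},\g_{kl}]=0$, the Jacobi identity gives
\[
(ab)c=a(bc)\qquad(a\in A_{ij},\ b\in A_{jk},\ c\in A_{kl};\ i,j,k,l\text{ distinct}).
\tag{1.1}
\]

{\it Step 1: multipliers.} Fix $k\in I$. Let $M_k$ be the module of all families
$\rho=(\rho_j)_{j\ne k}$ with $\rho_j\in\End(A_{jk})$ and
\[
\rho_i(ab)=a\,\rho_j(b)\qquad(a\in A_{ij},\ b\in A_{jk};\ i,j,k\text{ distinct}). \tag{1.2}
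\]
Such a family is determined by $\rho_n$, for any full $n\neq k$. We claim that for
$u\in A_{kl}$, $v\in A_{lk}$ there is a unique $\rho=\rho(u,v)\in M_k$ with
\[
\rho_j(b)=(bu)v\qquad\text{for all } j\ne k,l. \tag{1.3}
\]
Choose two distinct full indices $n,p\notin\{k,l\}$. Uniqueness holds because (1.3)
prescribes $\rho_n$. By (1.1), the maps (1.3) satisfy (1.2) for $i,j\neq l$. To define
$\rho_l$, we may assume by linearity that $u=u'u''$ with $u'\in A_{kn}$, $u''\in A_{nl}$. Put
$\rho'_j(b)=(bu')(u''v)$ for $j\ne k,n$. These maps satisfy (1.2) for $i,j\ne n$, and (1.1)
gives $\rho'_j=\rho_j$ for $j\neq k,l,n$. Set $\rho_l=\rho'_l$. Then (1.2) holds except
possibly for $\{i,j\}=\{l,n\}$. In that case we may assume $a=a'a''$ with $a'\in A_{ip}$,
$a''\in A_{pj}$, and
\[
\rho_i(ab)=\rho_i(a'(a''b))=a'\rho_p(a''b)=a'(a''\rho_j(b))=a\,\rho_j(b).
\]

{\it Step 2: the universal algebra.} Let $\hat A$ be the associative algebra generated by
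the modules $A_{ij}$, $i\neq j$, with the following relations: the product of $a\in A_{ij}$
and $b\in A_{j'l}$ is $0$ if $j\ne j'$, and is the element $ab$ defined above if $j=j'$ and
$i\ne l$. We show that the generators inject into $\hat A$.

Fix $k$ and let $N=\bigoplus_jN_j$, where $N_k=M_k$ and $N_j=A_{jk}$ for $j\ne k$. Let
$a\in A_{ij}$ act by zero on $N_l$ for $l\neq j$, and let it map $N_j$ to $N_i$ by
\[
x\mapsto ax\ \ (k\neq i,j),\qquad \rho\mapsto\rho_i(a)\ \ (k=j),\qquad
x\mapsto\rho(a,x)\ \ (k=i).
\]
We have to check $(ab)\cdot x=a\cdot(b\cdot x)$ for $a\in A_{ij}$, $b\in A_{jl}$, $x\in N_l$
and distinct $i,j,l$. For $k\ne i,j,l$ this is (1.1), for $k=l$ it is (1.2), and for $k=j$
it is (1.3). For $k=i$ it says $\rho(ab,x)=\rho(a,bx)$. To see this, choose a full index
$n\neq k,j,l$. For $y\in A_{nk}$, (1.1) gives $(y(ab))x=((ya)b)x=(ya)(bx)$, so the two
families have the same $n$-th member and are equal. Thus $N$ is an $\hat A$-module. An
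element $a\in A_{jk}$ sends the identity family in $M_k$ to $a$, and so $A_{jk}$ injects
into $\hat A$.

{\it Step 3.} Sorting words by their first and last index, we get
$\hat A=\bigoplus\hat A_{ij}$. If $m\neq i,j$ is full, then
$A_{ij}A_{ji}=A_{ij}A_{jm}A_{mi}\subset A_{im}A_{mi}$, and hence
$A_{ij}A_{ji}A_{ij}\subset A_{im}A_{mj}\subset A_{ij}$. Every other word of length three is
shortened by a defining relation. It follows that $\hat A_{ij}=A_{ij}$ for $i\ne j$, and
$\hat A_{ii}=A_{im}A_{mi}$ for every full $m\ne i$.

The maps $*$ and $\sigma$ extend to $\hat A$. Let $A$ be the quotient of $\hat A$ by the
ideal $\bigoplus_i\{c\in\hat A_{ii}\mid c\hat A=0=\hat Ac\}$. The off-diagonal spaces are
unchanged. An element of $\hat A_{ii}$ which annihilates $A_{im}$ and $A_{mi}$, with $m$
full, annihilates all generators. This proves (2). The equivalence in (1) sends
$x\in\g_{ij}$ to $a-a^*$, where $a$ is its copy in $A_{ij}$.
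\end{pf}

\section*{2. Inverting the Jordan--Lie functor}

\para{2.1. Peirce graded Jordan triple systems.}
Let $(\eta_i)$ be the standard basis of $\Z^{(I)}$. A {\it Peirce grading} of a JTS is a
decomposition $V=\bigoplus V_a$, where $a$ runs over the elements $\eta_i+\eta_j$ ($i=j$
allowed), with the following two properties. We write $V_{ij}$ for $V_{\eta_i+\eta_j}$ and
put $V_a=0$ for all other $a$.
\[
T(V_a,V_b,V_c)\subset V_{a-b+c},\qquad
T(V_{ij},V_{kl},V)=0\ \text{ if }\{i,j\}\cap\{k,l\}=\emptyset .
\]
These are the usual Peirce rules for a system of orthogonal tripotents ([Lo75, \S5]), but no
tripotents are required here. The Lie algebra $\g(V)$ inherits a Peirce grading with
$\g(V)_{ij}=\h_{ij}\oplus V_{ij}$, where $\h_{ij}=\sum_{m\in I}R(V_{im},V_{mj})$. For $i\neq j$
we have $\h_{ij}V_{ij}\subset V_{ii}\oplus V_{jj}$, and $V_{mm}$ commutes with $\g(V)_{ij}$
if $m\neq i,j$.

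We call $V$ {\it tight} if, for every $i$, we have $V_{ii}\cap Z(V)=0$ and $V_{ii}$ is spanned
by the components $(Dx)_{ii}$ with $D\in\h_{ij}$, $x\in V_{ij}$, $j\ne i$.

Let $V,W$ be Peirce graded and let $\varphi$ be a Peirce equivalence from $\g(V)$ to
$\g(W)$. For $i\neq j$ write the graph of $\varphi$ on $\g(V)_{ij}$ as
$G_{ij}=\fk_{ij}\oplus X_{ij}$ (even and odd part). Then $\fk_{ij}$ acts by derivations on
$V\times W$. Put
\[
X_{ii}=\sum_{j\neq i}(\fk_{ij}X_{ij})_{ii},\qquad X=\bigoplus_a X_a\subset V\times W .
\]

\begin{stm}{Lemma 2.2.}
If the gradings are Desarguesian, then
\begin{itemize}
\item[\rm(1)] $X_{ii}=(\fk_{im}X_{im})_{ii}$ for every full $m\ne i$, and
$[X_{ii},G_{ij}]\subset G_{ij}$;
\item[\rm(2)] $X$ is a Jordan subsystem of $V\times W$.
\end{itemize}
\end{stm}

\begin{pf}
(1) Let $m\neq i,j$ be full. Then $G_{ij}=[G_{im},G_{mj}]$, and the Jacobi identity gives
$[G_{ij},G_{ij}]\subset[G_{im},G_{im}]+[G_{jm},G_{jm}]$. The odd part of the last summand
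has no $ii$-component, which proves the first claim. It follows that
$X_{ii}\subset[G_{im},G_{im}]+X_{mm}$. The first summand preserves $G_{ij}$ and the second
one commutes with it.

(2) By (1), $X$ is stable under all $\fk_{ij}$, and $R(X_a,X_b)\subset\sum\fk_{ij}$ for
$a\ne b$. Let $x\in X_a$, $y\in X_b$, $z\in X_c$. If $a\neq b$, we obtain
\[
T(x,y,z)-T(y,x,z)\in X .
\]
The two terms have the different degrees $a-b+c$ and $b-a+c$, and $X$ is graded. Hence
$T(x,y,z)\in X$. As $T$ is symmetric in $x$ and $z$, the same holds if $b\ne c$.

There remains the case $a=b=c$. By fullness, or by the definition of $X_{ii}$, the element
$z$ is a sum of elements $z_1$ and $Dz_1$, where $D$ lies in some $\fk_{ij}$ and $z_1\in X$ is
homogeneous of degree different from $a$. Now
\[
T(x,y,Dz_1)=D\,T(x,y,z_1)-T(Dx,y,z_1)-T(x,Dy,z_1), \tag{2.1}
\]
and the right hand side lies in $X$ by the cases already treated.
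\end{pf}

\begin{stm}{Theorem 2.3.}
\begin{itemize}
\item[\rm(1)] Let $\q$ be an LTS such that $\g=\g(\q)$ has a Desarguesian Peirce grading
with $\g=\e(\g)$. Then there is a tight Peirce graded JTS $V$ such that $\g(V)$ is Peirce
equivalent to $\g$. The systems $\q$ and $V'$ are perfect and isogenous. With $A$ as in
{\rm Theorem 1.3}, one may take
\[
V=\{x\in A\mid x^*=\sigma x=-x\},\qquad T(x,y,z)=xyz+zyx .
\]
\item[\rm(2)] Let $V,W$ be tight, with Desarguesian gradings on $\g(V)$ and $\g(W)$. Then
every Peirce equivalence from $\g(V)$ to $\g(W)$ is induced by a unique graded isomorphism
of Jordan triple systems $V\to W$.
\end{itemize}
\end{stm}

\begin{pf}
(1) The spaces $V_{ij}=V\cap(A_{ij}+A_{ji})$ form a Peirce grading of $V$, and
$R(x,y)=\ad[x,y]$. By Lemma 1.2, both $\g$ and $\e:=\e(\fu(A))$ are quotients of $\hat\g$
by central ideals of degree $0$. Since $\g$ is generated by its odd part, so is its perfect
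central extension $\hat\g$, and hence so is $\e$. Therefore $\ad$ maps $\e^+_{ij}$ onto
$\h_{ij}$. This map is injective. Indeed, if $D\in\e_{ij}^+$ commutes with $V$, the
corresponding element of $\g^+$ maps $\q$ into $Z(\g)$. By (P) it is central, and so it is
zero, because $\g^+$ acts faithfully on $\q$. Thus $\g(V)$ is Peirce equivalent to $\g$.

By Theorem 1.3\,(2), $V_{ii}$ is spanned by the elements $ab-b^*a^*$, where $a\in A_{im}$ and
$b\in A_{mi}$ have opposite parity. Such an element is the $ii$-component of
$[a-a^*,b-b^*]$. If $c\in V_{ii}\cap Z(V)$, then $c$ is central in $\g(V)$. By the injectivity
just proved, $[c,a-a^*]=ca+a^*c$ vanishes for all $a\in A_{im}$, whence $c=0$. So $V$ is tight.

By Lemma 1.2 and (P), $E=\e(\g(V))^-$ is a perfect ideal of the LTS $V$ and is isogenous to
$\q$. Lemma 2.2\,(1), applied to $\varphi={\rm id}$, shows that $V=E+V_{mm}$ for every full
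$m$. Since $R(V_{mm},V_{nn})=0$ for $m\neq n$, the quotient $V/E$ is flat. Hence $E=V'$.

(2) By tightness, the subsystem $X$ of Lemma 2.2 projects onto $V$ and onto $W$. The kernel
of $X\to V$ is spanned by elements $(0,w)$ with $w\in W_{ii}$. By Lemma 2.2\,(1), the bracket
of $(0,w)$ with $G_{ij}$ lies in the graph $G_{ij}$, and so it vanishes. Thus $w$ commutes
with $\e(\g(W))$. It also commutes with $W_{jj}$ for $j\ne i$. Together these spaces contain
$W$, so $w\in Z(W)$ and $w=0$. By symmetry, $X$ is the graph of an isomorphism. It induces
$\varphi$ because $X$ is stable under the $\fk_{ij}$, and it is unique by tightness.
\end{pf}

By [Be08, Ch.\ 4], $V$ defines a symmetric space inside a generalized polar geometry,
together with its conformal deformations. Under the hypotheses of the theorem, all of these
are determined by the graded Lie triple system.

\section*{3. Image and fibers in finite dimension}

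From now on $\K$ is a field of characteristic zero, algebraically closed unless stated
otherwise. In this chapter all spaces have finite dimension.

\para{3.1. Cubic weights.}
Let $\s$ be a $\sigma$-stable semisimple subalgebra of a symmetric Lie algebra $\g$, with
$\s$ generated by $\s^-$. Let $\fc$ be either a Cartan subspace of $\s^-$ or a
$\sigma$-stable Cartan subalgebra of $\s$. Suppose that each irreducible component of the
root system of $(\s,\fc)$ has type $A$, $B$, $C$, $BC$ or $D$ and rank $\ge6$. The $\nu$-th
component then has standard coordinates $\eps_i\in\fc^*$, $i\in F_\nu$. The pairs $\pm\eps_i$
are determined by the root system, and $\eps_i-\eps_j$ is a root for $i\neq j$ in $F_\nu$.
The only linear relations are $\sum_{i\in F_\nu}\eps_i=0$ for the components of type $A$.
Let $F$ be the disjoint union of the $F_\nu$.

We say that $\g$ is {\it $\fc$-cubic} if these assumptions hold and every weight of $\fc$ in
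$\g$ is of the form
\[
0,\qquad \pm\eps_i,\qquad \pm\eps_i\pm\eps_j\qquad(i,j\in F,\ i=j\text{ allowed}). \tag{3.1}
\]
A relation $\lambda+\mu=\kappa$ between such weights involves at most six terms
$\pm\eps_i$, whereas a non-trivial relation involves at least seven. The weight decomposition
therefore lifts uniquely to a $\Z^F$-grading supported on (3.1).

The involution $\sigma$ permutes the pairs $\pm\eps_i$, and so it acts on $F$. Choose a
$\sigma$-invariant map $\pi:F\to\{1,2,3,4\}$ which is surjective on each $F_\nu$. This is
possible if $\fc$ is a Cartan subspace, since then $\sigma$ acts trivially on $F$. It is also
possible if all $|F_\nu|\geq7$. The homomorphism $\eps_i\mapsto\delta_{\pi(i)}+\delta_0$ turns
the $\Z^F$-grading into a Peirce grading of $\g$ with $I=\{0,1,2,3,4\}$.

\begin{stm}{Lemma 3.2.}
The indices $1,2,3,4$ are full. If $\s$ generates $\g$ as an ideal, then $\g=\e(\g)$.
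\end{stm}

\begin{pf}
Let $a,b,m\in I$ be distinct, with $a,m\neq0$, and let $\mu$ be a weight of $\g_{ab}$. Then
$\mu=\pm\eps_i+\mu'$, where $\pi(i)=a$, and $\mu'$ is $0$ (if $b=0$) or $\pm\eps_j$ with
$\pi(j)=b$. Choose $k$ in the same component as $i$ with $\pi(k)=m$, and put
$\beta=\pm(\eps_i-\eps_k)$, with the sign that $\eps_i$ has in $\mu$. Then
$\mu(\beta^\vee)=1$. The representation theory of the $\fsl_2$-triple of $\beta$ (A.2) gives
$\g_\mu=[x_\beta,\g_{\mu-\beta}]\subset[\g_{am},\g_{mb}]$. Finally, the $\sigma$-stable ideal
$\e(\g)$ contains root vectors from every component, and hence contains $\s$.
\end{pf}

Let $\q$ be a perfect LTS, $\s$ a $\sigma$-stable Levi subalgebra of $\g(\q)$, and $\fa$ a
Cartan subspace of $\s^-$. The simple ideals of $\s^-$ are the {\it simple Levi factors} of
$\q$. We call $\q$ {\it cubic} if $\g(\q)$ is $\fa$-cubic. By A.1 and A.2, this does not
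depend on the choices. It is a condition on curvature: the eigenvalues of the Jacobi operator
$y\mapsto[y,x,x]$, $x\in\fa$, must be squares of the linear forms (3.1).

Suppose that $Z(\q)=0$. A {\it Jordan envelope} of $\q$ is a JTS $V$ with an isomorphism
$V'/Z(V')\to\q$, such that $V'$ is perfect, $V'$ generates $V$ as a JTS, and
\[
\Ann V:=\{x\mid T(x,V,V)=T(V,x,V)=0\}=0 .
\]

\begin{stm}{Theorem 3.3.}
Let $\q$ be a perfect LTS with trivial center over any field of characteristic zero. Assume
that over the algebraic closure all its simple Levi factors have rank $\geq6$. Then the
following are equivalent:
\begin{itemize}
\item[\rm(1)] there is a JTS $V$ such that $V'$ is perfect and isogenous to $\q$;
\item[\rm(2)] $\q$ is cubic over the algebraic closure.
\end{itemize}
If they hold, then $\q$ has a Jordan envelope, and there is exactly one isomorphism between
any two Jordan envelopes which induces the identity of $\q$.
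\end{stm}

\begin{pf}
We may assume that $\K$ is algebraically closed: by the last assertion, the envelope and the
isomorphisms between envelopes descend along Galois extensions.

(2) $\Rightarrow$ (1). A perfect Lie algebra is generated as an ideal by a Levi subalgebra.
So Lemma 3.2 and Theorem 2.3 apply, and they give a finite-dimensional $V$. To obtain an
envelope, replace $V$ by the Jordan subsystem generated by $V'$, and divide by the
annihilator until it is zero. The isogeny class of $V'$ does not change, since
$\Ann V\subset Z(V)$.

(1) $\Rightarrow$ (2). Write $V=S\oplus N$ as in A.3. Then $S'$ maps isomorphically onto a
Levi subsystem of $\q$. Let $(e_i)$ be the union of frames of the non-flat simple factors of
$S$, with dual coordinates $t_i$. The intersection $\fa$ of $\sum\K e_i$ with $S'$ is a Cartan
subspace. By A.3, the root systems are classical, the $t_i|_\fa$ are their standard
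coordinates, and all weights have the form (3.1).

{\it Uniqueness.} Let $V$ be an envelope, with $e_i$ and $\fa$ as above, and choose $\pi$ as
in 3.1. The four orthogonal tripotents $\sum_{\pi(i)=a}e_i$ define a Peirce grading of $V$
with index set $\{0,\dots,4\}$. Let $\fl$ be the ideal $V'+[V',V']$ of $\g(V)$. It is perfect,
and $\fl/Z(\fl)=\g(\q)$ by (P). By A.3, the off-diagonal spaces of $\g(V)$ are sums of weight
spaces of $\fa$ for non-zero weights, grouped as in 3.1. So they lie in $\fl$, and the
projection onto $\g(\q)$ is a Peirce equivalence. By Lemma 3.2, $\e(\g(V))$ maps onto
$\g(\q)$. As $\fl$ is perfect, $\e(\g(V))=\fl$.

We claim that $V$ is tight. By Lemma 2.2 for $\varphi={\rm id}$, the off-diagonal spaces
and the components $(Dx)_{ii}$ span a Jordan subsystem. It contains $\fl^-=V'$, so it equals
$V$. Next let $c\in V_{ii}\cap Z(V)$. Then $T(c,y,z)=T(y,c,z)$ is symmetric in $y$ and $z$.
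Comparing degrees, we see that it vanishes if $y$ or $z$ is homogeneous and not in $V_{ii}$.
Since $Dc=0$ for $D\in R(V,V)$, the derivation identity (2.1) shows that it also vanishes for
$y,z\in V_{ii}$. Hence $c\in\Ann V=0$.

Let $W$ be a second envelope. The image of the algebraic group $\Aut(W)$ in $\Aut(\q)$ has a
Lie algebra containing $R(\q,\q)$. By A.1 and A.2 we can therefore move the tripotents of $W$
by an automorphism so that they give the same subspace $\fa\subset\q$ and the same Levi
subsystem. The standard coordinates then agree up to order and signs. Using the same $\pi$,
we get a Peirce equivalence from $\g(V)$ to $\g(W)$ over $\g(\q)$. By Theorem 2.3\,(2) it comes
from an isomorphism $V\to W$, which induces the identity on $\g(\q)=\e(\g(\q))$. Finally, an
automorphism of $V$ which is trivial on $\q$ is trivial on $[V',V',V']=V'$, and hence on $V$.
\end{pf}

The next lemma shows that weights other than (3.1) force the dimension to be large. Let $\p$
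be a simple LTS of dimension $d>248$ and let $\s=\g(\p)$. By A.4, $\s$ is a classical simple
Lie algebra of rank $m\ge9$, or a product of two copies exchanged by $\sigma$. Let $\ft$ be a
$\sigma$-stable Cartan subalgebra such that $\ft^-$ is a Cartan subspace, put
$\rho=\dim\ft^-$, and let $\eps_i$ be the standard coordinates on $\ft$.

\begin{stm}{Lemma 3.4.}
Let $N$ be an $\s$-module with a compatible involution $\sigma$, and let $k\in\{1,2\}$.
Suppose that some weight of $N$ is not a sum of at most $k$ terms $\pm\eps_i$. Then
$\dim N^->d/16$ if $k=1$, and $\dim N^->d^{3/2}/72$ if $k=2$.
\end{stm}

\begin{pf}
First we find a weight which cannot be written with $k$ or fewer non-zero coordinates. If the
given weight can be so written, one coordinate has absolute value $\geq2$. Subtracting a root
$\pm(\eps_i-\eps_j)$ moves one unit of it to an unused coordinate of the same simple factor,
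and the result is again a weight. After repeating this we reach a weight with exactly $k+1$
non-zero coordinates. As $m\ge9$, the relation in type $A$ cannot shorten it.

Let $\mathcal O$ be the orbit of such a weight under the group generated by $\sigma$ and the
Weyl group. We claim that
\[
\frac{|\mathcal O|}{\dim\ft}\ \ge\ \frac1m\binom{m+1}{k+1}. \tag{3.2}
\]
If $\s$ is simple of type $A$, no value occurs more than $m-k$ times among the $m+1$
coordinates, so the number of rearrangements is at least $\binom{m+1}{k+1}$. In types $B$,
$C$, $D$, a weight with $l>k$ non-zero coordinates has at least $2^l\binom ml$ conjugates if
$l<m$, and at least $2^{m-1}$ if $l=m$. Both numbers are $\geq\binom{m+1}{k+1}$. In the product
case the same bounds give $|\mathcal O|\geq2\binom{m+1}{k+1}$ if one component of the weight is
zero, and $|\mathcal O|\ge(m+1)\binom{m+1}{k}\geq2\binom{m+1}{k+1}$ otherwise.

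The group acts irreducibly and isometrically on the real span of the roots. Hence the
average over $\mu\in\mathcal O$ of $|\mu^-|^2/|\mu|^2$ equals $\rho/\dim\ft$, where $\mu^-$ is
the odd component of $\mu$. So at least $\rho|\mathcal O|/\dim\ft$ weights are moved by $\sigma$.
Each pair $\{\mu,\sigma\mu\}$ of such weights contributes at least one dimension to $N^-$.
Using (3.2) and $d\le4\rho m$ (A.4), we get
\[
\dim N^-\ \geq\ \frac{\rho}{2m}\binom{m+1}{k+1}\ \geq\ \frac{d}{8m^2}\binom{m+1}{k+1}.
\]
For $k=1$ this exceeds $d/16$. For $k=2$ it equals $d(m^2-1)/(48m)$, which exceeds
$d^{3/2}/72$ because $d\le m(2m+1)$ and $m\geq9$.
\end{pf}

\begin{stm}{Theorem 3.5.}
Let $\q$ be an LTS of dimension $n$ which is generated as an ideal by a simple subsystem
$\p$ of dimension $d\geq18\,n^{2/3}$. Then $\q$ is isogenous to $V'$, where $V$ is the JTS of
odd skew elements of a finite-dimensional associative algebra, as in {\rm Theorem 2.3}.
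\end{stm}

\begin{pf}
From $n\geq d$ we get $d\geq18^3>248$. The subalgebra $\s=\p+[\p,\p]$ of $\g=\g(\q)$ is a
perfect central extension of the semisimple algebra $\g(\p)$, so it is isomorphic to
$\g(\p)$. It generates $\g$ as an ideal. Since $18^{3/2}>72$, we have $\dim\g^-=n<d^{3/2}/72$.
By Lemma 3.4, $\g$ is $\ft$-cubic. Now apply Lemma 3.2 and Theorem 2.3.
\end{pf}

\section*{4. Deformations of homotopes}

\para{4.1. Homotopes of matrix type.}
Fix a simple LTS $\p$ of classical type with $\dim\p>36$, and put $\s=\g(\p)$. Let
$(B,*,\sigma)$ be the semisimple associative algebra of A.4, with $\fu(B)=\s\oplus\z$ and with
idempotents $e_1,\dots,e_r$, $r\geq5$. An $\s$-module is {\it natural} if it comes from a
unital right $B$-module by $[u,x]=ux$. Since $\s$ generates $B$, the $B$-module structure is
unique.

Let $C$ be a commutative $\K$-algebra; a subscript $C$ denotes extension of scalars. Let $U$ be
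a right $B_C$-module with a compatible involution $\sigma$. We write $\Herm(U)$ for the module
of $\sigma$-equivariant $C$-bilinear maps $h:U\times U\to B_C$ with
\[
h(ua,vb)=a^*h(u,v)b,\qquad h(v,u)=h(u,v)^* .
\]
Let $U^*$ be a copy of $U$, made into a left module by $a^*u^*=(ua)^*$. For $h\in\Herm(U)$,
\[
A_h=\begin{pmatrix}B_C&U^*\\ U&U\otimes_{B_C}U^*\end{pmatrix},\qquad
u^*v=h(u,v),\quad uv^*=u\otimes v^*,
\]
is an associative algebra on which $*$ and $\sigma$ act. We identify $u\in U$ with $u-u^*$ and
denote by $Y$ the skew part of $U\otimes_{B_C}U^*$. Then
\[
\fu(A_h)=\s_C\oplus\z_C\oplus U\oplus Y,\qquad
[u,v]=\big(h(v,u)-h(u,v)\big)+\big(v\otimes u^*-u\otimes v^*\big). \tag{4.1}
\]
The underlying module of the JTS $V_h=\fu(A_h)^-$ does not depend on $h$.

Let $C=\K$ and $\dim U<\infty$. If $U$ carries a non-degenerate form $h_1$, then
$A_{h_1}=\End_B(B\oplus U)$ is semisimple. The product of $A_h$ is then $xay$, where $a$ is the
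self-adjoint operator which is $1$ on $B$ and satisfies $h(u,v)=h_1(u,av)$. So $V_h$ is the
$\alpha$-homotope of $V_{h_1}$ for $\alpha(y)=aya$. In general the same formula holds with $a$
regarded as a map from $B\oplus U$ to its dual, and $V_h$ is a homotope in a Jordan pair of
matrices. We call the $V_h$ the {\it homotopes of matrix type}; they are the families of
[BeBi10a].

Let $\g_h$ be the subalgebra of $\fu(A_h)$ generated by $\s_C$ and $U$, and put
$\q_h=\g_h^-$. We say that a symmetric Lie algebra $\fl$ over $C$ is {\it of natural type} if
it contains $\s_C$, is generated by it as an ideal, and
\[
\fl=\s_C\oplus U\oplus\fl^{\s},
\]
where $U$ is a natural module and $\fl^\s$ is the centralizer of $\s$. By (4.1), $\g_h$ is of
natural type. Every algebra of natural type is perfect and generated by its odd part, since
this is true of $\s$.

\begin{stm}{Proposition 4.2.}
\begin{itemize}
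\item[\rm(1)] $\g_h$ is an ideal of $\fu(A_h)$ complementary to $\z_C$. In particular
$\q_h=V_h'$.
\item[\rm(2)] Let $\fl$ be of natural type with natural part $U$. There is a unique
$h\in\Herm(U)$ such that the identity of $\s_C\oplus U$ extends to a homomorphism
$\g_h\to\fl$. This homomorphism is surjective and has central kernel.
\end{itemize}
\end{stm}

\begin{pf}
We first grade an algebra $\fl$ of natural type. The connected group $G$ of A.4 acts on $\fl$
by automorphisms, and it contains the commuting involutions $1-2e_i-2e_j$, $i\neq j$. The
characters of the group that they generate correspond to the subsets of $\{1,\dots,r\}$, taken
modulo complements. The spaces
\[
\fl_{ij}=\{a-a^*\mid a\in e_iB_Ce_j\},\qquad \fl_{0i}=Ue_i
\]
belong to the subsets $\{i,j\}$ and $\{i\}$. The diagonal part of $\s_C$ and $\fl^\s$ belong to
$\emptyset$. As $r\ge5$, all these characters are distinct. This, together with the given
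action of $\s$, shows that we have a Peirce grading with $I=\{0,\dots,r\}$. The indices
$1,\dots,r$ are full because $Be_mB=B$. The ideal $\e(\fl)$ contains $\s$, so it equals $\fl$.

(1) We have $\g_h=\e(\fu(A_h))$, which is an ideal. Consider the central extension
$\hat\g_h\to\g_h$ of Lemma 1.2. It splits over $\s$, and hence over $\s_C$. By fullness, the
splitting agrees with the generators on the off-diagonal part of $\s_C$. So
$\hat\g_h=\s_C+U+[U,U]$, a locally finite and hence semisimple $\s$-module.

Let ${\rm pr}$ be the equivariant projection onto the invariants $\hat\g_h^{\,\s}$. These are
spanned by the elements ${\rm pr}[u,v]$. We have ${\rm pr}[ux,v]={\rm pr}[u,vx^*]$ for $x\in\s$,
and therefore for all $x\in B_C$. Thus $f(u\otimes v^*)={\rm pr}[u,v]$ defines a linear map on
$U\otimes_{B_C}U^*$. It satisfies $f(y^*)=-f(y)$, so it maps $Y$ onto $\hat\g_h^{\,\s}$. By
(4.1), the composite
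\[
Y\xrightarrow{\ f\ }\hat\g_h^{\,\s}\longrightarrow\z_C\oplus Y\longrightarrow Y
\]
is multiplication by $-2$. Hence $\hat\g_h^{\,\s}$ maps bijectively onto $Y$, which proves (1).
The kernel of $\hat\g_h\to\g_h$ consists of invariants, so we also get $\hat\g_h=\g_h$.

(2) Let $A$ be the algebra attached to $\fl$ in the proof of Theorem 1.3. For distinct
$i,j\geq1$ we identify $A_{ij}$ with $e_iB_Ce_j$ and $A_{0i}$ with $Ue_i$. For distinct
$i,j,k\geq1$, the products $A_{ij}A_{jk}$ and $A_{0i}A_{ij}$ are then those of $B_C$ and $U$.

Let $i,m,n\geq1$ be distinct. By Theorem 1.3\,(2), an element $\sum a_\nu b_\nu$ of
$A_{ii}=A_{in}A_{ni}$ is zero if and only if $\sum a_\nu(b_\nu c)=0$ and
$\sum(c'a_\nu)b_\nu=0$ for all $c\in A_{im}$, $c'\in A_{mi}$. The same criterion holds in
$e_iB_Ce_i$. Our identification thus extends to a bijection
$\bigoplus_{i,j\geq1}A_{ij}\to B_C$. It is independent of $n$ and compatible with
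multiplication by the off-diagonal generators, so it is an isomorphism of algebras. It respects
$*$, $\sigma$ and the action on $U$.

The product $h(u,v):=u^*v$ in $A$ now defines an element of $\Herm(U)$, and the identity maps
form a Peirce equivalence from $\g_h$ to $\fl$. Hence $\hat\fl=\hat\g_h=\g_h$, and Lemma 1.2
gives the homomorphism. By (4.1), the bracket of $\fl$ determines $h(Ue_i,Ue_j)$ for $i\ne j$.
These values determine $h$, because $Ue_i=Ue_jBe_i$.
\end{pf}

From now on $U$ is a finite-dimensional $B$-module with involution, and
$E=V_0/\z^-$. For $h\in\Herm(U_C)$, Proposition 4.2\,(1) identifies the module $\q_h$ with
$E_C$, compatibly with base change. Thus $h\mapsto\q_h$ is a morphism from the affine space
$\Herm(U)$ to the scheme $\mathcal L(E)$ of all Lie triple products on $E$.

\begin{stm}{Lemma 4.3.}
Let $C$ be a local Artin $\K$-algebra with residue field $\K$, let $J$ be a proper ideal and
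$\bar C=C/J$. Let $\q$ be an LTS which is free of finite rank over $C$. Suppose that
$\bar h\in\Herm(U_{\bar C})$ and that $\bar\psi:\q_{\bar h}\to\q/J\q$ is a surjective
homomorphism with central kernel. Then $\bar h$ and $\bar\psi$ lift to some $h\in\Herm(U_C)$ and
a surjective homomorphism $\psi:\q_h\to\q$ with central kernel.
\end{stm}

\begin{pf}
By (P), $\bar\psi$ extends to a surjection $\g_{\bar h}\to\bar\fl:=\g(\q/J\q)$ with central
kernel. So $\bar\fl$ is of natural type, with natural part $U_{\bar C}$.

Let $\fl$ be the Lie algebra over $C$ generated by the module $\q$, with the relations
$[[x,y],z]=[x,y,z]$. It is a central extension of $\g(\q)$ with odd part $\q$, it has finite
dimension over $\K$, and its formation commutes with base change. Hence $\fl/J\fl$ is a central
extension of $\bar\fl$, and $\fl\to\bar\fl$ has solvable kernel. By A.1 we can lift $\s$ to a
$\sigma$-stable subalgebra of $\fl$. By complete reducibility we can then lift $U$,
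equivariantly for $\s$ and $\sigma$. Nakayama's lemma gives
\[
\fl=C\s\oplus CU\oplus\fl^\s .
\]
The sum is direct, because the summands have no simple $\s$-submodule type in common.

The odd parts of $C\s$ and $CU$ are direct summands of $\q$, and so they are free. The
surjection $\s_C\oplus U_C\to C\s\oplus CU$ is bijective modulo $J$ on the odd parts. It is
therefore bijective on the odd parts. Its kernel is a $\sigma$-stable $\s$-module with zero odd
part. On such a module $\p$ acts trivially, and so does $\s$. Hence the kernel is zero. By
Nakayama's lemma again, the ideal generated by $\s$ contains $\q$, and so it is $\fl$.

Thus $\fl$ is of natural type with natural part $U_C$, and Proposition 4.2\,(2) gives $h$ and
$\psi$. The uniqueness statement of that proposition, applied to $\bar\fl$, shows that they
lift $\bar h$ and $\bar\psi$.
\end{pf}

\begin{stm}{Theorem 4.4.}
The morphism
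\[
\Phi:\GL(E)\times\Herm(U)\longrightarrow\mathcal L(E),\qquad(\gamma,h)\mapsto\gamma\cdot\q_h
\]
is smooth. In particular, the Lie triple products isomorphic to some $\q_h$ form a
Zariski-open subset of $\mathcal L(E)$, the scheme $\mathcal L(E)$ is smooth along it, and every
formal deformation of $\q_h$ is equivalent to one obtained by deforming $h$.
\end{stm}

\begin{pf}
We verify the infinitesimal criterion for smoothness. Let $C$ and $\bar C$ be as in Lemma 4.3.
Let $\q$ be a $C$-point of $\mathcal L(E)$ whose reduction is $\Phi(\bar\gamma,\bar h)$. Then
$\bar\gamma$ is an isomorphism $\q_{\bar h}\to\q/J\q$, and the lemma lifts it to a surjection
$\gamma:\q_h\to\q$. Both modules are equal to $E_C$, so $\gamma$ is invertible and
$\q=\Phi(\gamma,h)$. The other assertions follow, since the source of $\Phi$ is smooth.
\end{pf}

\para{Remark 4.5.} (The real case.)
Suppose that $B$, $U$ and the involutions are defined over $\R$, and that their
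complexifications are as in 4.1. Then $\Phi$ is a smooth morphism over $\R$, and so it is a
submersion on real points. Every smooth family of real Lie triple products through $\q_h$ is
therefore locally isomorphic to a family $\q_{h(t)}$, where $h(t)$ is smooth. It consists of the
derived systems of conformal deformations in the sense of [Be08].

\begin{stm}{Theorem 4.6.}
Let $\q$ be an LTS of finite dimension $n$ which is generated as an ideal by a simple subsystem
$\p$ of dimension $d>248$, and assume $n-d\le d/16$.
\begin{itemize}
\item[\rm(1)] There are $U$ and $h$ such that $\q$ is the quotient of $\q_h$ by a central ideal.
\item[\rm(2)] Suppose moreover that $\q$ is a contraction of a simple LTS $\q_1$, that is, it
lies in the closure of the $\GL_n$-orbit of $\q_1$. Then $\q\cong\q_h$, and $\q_1\cong\q_{h_1}$
for a non-degenerate $h_1\in\Herm(U)$.
\end{itemize}
\end{stm}

\begin{pf}
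(1) As in Theorem 3.5, $\s=\g(\p)$ is a subalgebra of $\g(\q)$ which generates it as an ideal.
Let $N$ be a complement stable under $\s$ and $\sigma$. Then $\dim N^-=n-d$. By Lemma 3.4, all
weights of $N$ are $0$ or $\pm\eps_i$. Hence $N$ is a sum of natural and trivial modules, and
Proposition 4.2\,(2) applies.

(2) There is an LTS $Q$, free over $\K[[t]]$, with special fiber $\q$ and with a generic fiber
that is a form of $\q_1$. Apply Lemma 4.3 successively over the rings $\K[t]/(t^j)$. In the limit
we get a form $h(t)$ with $h(0)=h$ and a surjection $\psi:\q_{h(t)}\to Q$ with central kernel.

We claim that $h(t)$ is non-degenerate over $\K((t))$. Otherwise its radical is a non-zero
natural module, and hence has a non-zero odd part. This part meets the center trivially and
lies in a nilpotent ideal of $A_{h(t)}$. So the generic fiber of $Q$ has a non-zero nilpotent
ideal, which is impossible.

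Hence $A_{h(t)}$ and $\g_{h(t)}$ are semisimple over $\K((t))$, and $\psi$ is injective there.
As $\q_{h(t)}$ is free over $\K[[t]]$, the map $\psi$ is an isomorphism, and $\q\cong\q_h$. The
image of $\Phi$ is open, $\GL(E)$-stable and contains $\q$. So it contains $\q_1$, and
$\q_1\cong\q_{h_1}$ for some $h_1$. The argument just given shows that $h_1$ is non-degenerate.
\end{pf}

\section*{5. Some examples}

\para{5.1. Three indices are not enough.}
The decomposition
\[
\e_8=(\so_8\oplus\so_8)\oplus(8_v\otimes8_v)\oplus(8_s\otimes8_s)\oplus(8_c\otimes8_c)
\]
is a Peirce grading with three indices, all of them full. Let $\sigma$ be $1$ on the first two
summands and $-1$ on the last two. The resulting LTS belongs to $E_8/{\rm Spin}(16)$ and has
restricted root system $E_8$. By Theorem 3.3, it is not isogenous to $V'$ for any
finite-dimensional JTS $V$. A tight $V$ would have finite dimension, so Theorem 2.3 fails for
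three indices. In this sense the space is a non-Desarguesian plane.

\para{5.2. The conditions on the dimension.}
Regard the Lie algebra $\fsl_m\ltimes\Lambda^3\K^m$, $m\geq7$, as an LTS. It has trivial center
and is generated as an ideal by a simple subsystem of dimension $d\sim(6n)^{2/3}$. It has the
weight $\eps_1+\eps_2+\eps_3$, so it is not cubic. By Theorem 3.3, the exponent $2/3$ in
Theorem 3.5 cannot be lowered.

Next, $\fsl_{2m}$ contracts to the semidirect product of $\fsp_{2m}$ with the module
$\fsl_{2m}/\fsp_{2m}$. Here $n-d<d$, and the radical is not a sum of natural and trivial modules.
So the bound $d/16$ in Theorem 4.6 cannot be replaced by $d$. We have not tried to optimize the
constants.

\para{5.3. Grassmannians, and a series of rigid spaces.}
Let $\p$ belong to ${\rm Sp}(2k+2l)/({\rm Sp}(2k)\times{\rm Sp}(2l))$, with $kl\geq10$. The module
$U$ is described by two multiplicities $u,v$. Then $\q_h=V_h$ is the space of
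$(2k+u)\times(2l+v)$-matrices, and $h$ is a pair of skew forms on $\K^u$ and $\K^v$.

Take $u=0$ and $v=1$. This is the series of [Be08, 6.5] with one even and one odd size, where the
second form has maximal rank. It is observed there that these spaces do not occur in the
conformal families of the semisimple series. In our setting $\Herm(U)=0$, so Theorem 4.4 says
that the $\GL(E)$-orbit of $\q_0$ is open in $\mathcal L(E)$. These non-semisimple symmetric
spaces are therefore {\it rigid}. They are not contractions of any other Lie triple system.

\para{5.4. Group cases.}
In [Be08, 6.6] it is asked which deformations of a group, seen as a symmetric space, come from
deformations of the group law. Let $\p$ be a classical simple Lie algebra of dimension $>36$.
Then $B=B_1\times B_1$, and $\sigma$ exchanges the factors. It follows that $A_h$ and $\g_h$ are
also products of two factors exchanged by $\sigma$, over any base $C$. So $\q_h$ is the LTS of a
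Lie algebra. By Theorem 4.4, {\it every} formal deformation of such a $\q_h$ as a Lie triple
system comes from a deformation of the Lie bracket. By Remark 4.5 the same holds locally for
smooth real families.

\section*{Appendix A. Finite-dimensional structure theory}

Here $\K$ is algebraically closed of characteristic zero, and all dimensions are finite.

\para{A.1. Levi subalgebras.}
A Lie algebra on which a linearly reductive group acts by automorphisms has an invariant Levi
subalgebra [Mo56]. Two $\sigma$-stable Levi subalgebras of a symmetric Lie algebra are conjugate
under $\exp\ad x$ for some even element $x$ of the nilradical [Ta64]. The Levi subsystems of an
LTS $\q$ are the odd parts of the $\sigma$-stable Levi subalgebras of $\g(\q)$ [Li52].

\para{A.2. Cartan subspaces.}
Let $\s$ be a semisimple symmetric Lie algebra generated by $\s^-$. The Cartan subspaces $\fa$
of $\s^-$ are conjugate under the connected algebraic group with Lie algebra $\s^+$ [KR71]; their
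dimension is the rank. The non-zero weights of $\fa$ in $\s$ form a root system, possibly
non-reduced, whose irreducible components correspond to the simple ideals of $\s^-$. For each
root $\beta$ there is an $\fsl_2$-triple $(x_\beta,\beta^\vee,x_{-\beta})$, with $x_{\pm\beta}$ of
weight $\pm\beta$ and with the coroot $\beta^\vee\in\fa$ [He78].

\para{A.3. Jordan triple systems.}
Every JTS can be written $V=S\oplus N$, where $S$ is a semisimple subsystem and $N$ is an ideal
which is solvable as an LTS. This follows from A.1, applied to the $3$-graded Lie algebra of $V$
with its grading and involution.

A simple JTS is reductive as an LTS. It has a {\it frame}: a system of orthogonal tripotents
$e_1,\dots,e_r$, $T(e_i,e_i,e_i)=2e_i$, which spans a Cartan subspace. In the dual coordinates
$t_i$ the root system is $A_{r-1}$, $B_r$, $C_r$, $BC_r$ or $D_r$ in standard form ([Lo77, \S11],
[Lo85], by complexification).

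In any JTS $V$, orthogonal tripotents $e_i$ act on $\g(V)$ by commuting diagonalizable operators.
The Peirce space $V_{ij}$ lies in the sum of the weight spaces of $\pm t_i\pm t_j$, where $t_0=0$,
and $\g(V)$ has no other weights. This follows from the Peirce rules ([Lo75, \S5]).

\para{A.4. The classical symmetric pairs.}
By Cartan's classification [He78], a simple LTS $\p$ is either exceptional, of dimension at most
$248$, or belongs to a pair in the table below. There $\s=\g(\p)$, $m$ is the rank of a simple
factor of $\s$, $\rho$ is the rank of $\p$, and $d=\dim\p$. In the first three rows
$r=k+l$ and $1\le k\le l$. In the last row $\fk$ is $\so_r$, $\fsl_r$ or $\fsp_{2r}$.
\[
\begin{array}{ll|lll}
\s&\s^+&m&\rho&d\\ \hline
\so_r&\so_k\times\so_l&\lfloor r/2\rfloor&k&kl\\
\fsl_r&\s(\gl_k\times\gl_l)&r-1&k&2kl\\
\fsp_{2r}&\fsp_{2k}\times\fsp_{2l}&r&k&4kl\\
\fsl_r&\so_r&r-1&r-1&(r-1)(r+2)/2\\
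\fsl_{2r}&\fsp_{2r}&2r-1&r-1&(r-1)(2r+1)\\
\so_{2r}&\gl_r&r&\lfloor r/2\rfloor&r(r-1)\\
\fsp_{2r}&\gl_r&r&r&r(r+1)\\
\fk\times\fk&\fk&{\rm rk}\,\fk&{\rm rk}\,\fk&\dim\fk
\end{array}
\]
One reads off that $d\le4\rho m$ and $d\le m(2m+1)$. Moreover $d>36$ implies $r\geq5$, and $d>248$
implies $m\geq9$.

Assume $r\geq5$. Let $B$ be the associative algebra generated by $\s$ in the sum of the defining
representations of its simple factors and their duals. It is a product of one, two or four matrix
algebras. The maps $-{\rm id}$ and $\sigma$ of $\s$ extend to an involution $*$ and an
automorphism $\sigma$ of $B$. We have $\fu(B)=\s\oplus\z$ with $\z$ central in $B$. The group $G$
of all $b\in B$ with $b^*b=1$ and determinant $1$ in every factor is connected, with Lie algebra
$\s$. In the usual matrix form of the pairs, the $r$ diagonal blocks give orthogonal idempotents
with $e_1+\dots+e_r=1$. They are fixed by $*$ and $\sigma$, and they all have the same rank ($1$ or
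$2$) in every simple factor of $B$.

\begin{thebibliography}{BeBi10a}

\bibitem[ABG02]{ABG02} Allison, B., G. Benkart and Y. Gao, {\it Lie algebras graded by the root
systems $BC_r$, $r\geq2$}, Mem. Amer. Math. Soc. {\bf 158} (2002), no. 751.

\bibitem[AF93]{AF93} Allison, B. and J. Faulkner, ``Nonassociative coefficient algebras for
Steinberg unitary Lie algebras'', J. Algebra {\bf 161} (1993), 1--19.

\bibitem[BZ01]{BZ01} Baranov, A. and A. Zalesskii, ``Quasiclassical Lie algebras'', J. Algebra
{\bf 243} (2001), 264--293.

\bibitem[BM92]{BM92} Berman, S. and R. Moody, ``Lie algebras graded by finite root systems and the
intersection matrix algebras of Slodowy'', Invent. Math. {\bf 108} (1992), 323--347.

\bibitem[Be00]{Be00} Bertram, W., {\it The Geometry of Jordan and Lie Structures}, Lecture Notes in
Math. {\bf 1754}, Springer, Berlin 2000.

\bibitem[Be08]{Be08} Bertram, W., ``Homotopes and conformal deformations of symmetric spaces'',
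J. Lie Theory {\bf 18} (2008), 301--333; arXiv: math/0606449.

\bibitem[BeBi10a]{BeBi10a} Bertram, W. and P. Bieliavsky, ``Homotopes of symmetric spaces I.
Construction by algebras with two involutions'', arXiv: 1011.2923.

\bibitem[BeBi10b]{BeBi10b} Bertram, W. and P. Bieliavsky, ``Homotopes of symmetric spaces II.
Structure variety and classification'', arXiv: 1011.3161.

\bibitem[EHQ25]{EHQ25} Eschenburg, J.-H., E. Heintze and P. Quast, ``Symmetric spaces with
rectangular unit lattices, revisited'', arXiv: 2509.16166.

\bibitem[G64]{G64} Gerstenhaber, M., ``On the deformation of rings and algebras'', Ann. Math.
{\bf 79} (1964), 59--103.

\bibitem[He78]{He78} Helgason, S., {\it Differential Geometry, Lie Groups, and Symmetric Spaces},
Academic Press, New York 1978.

\bibitem[KR71]{KR71} Kostant, B. and S. Rallis, ``Orbits and representations associated with
symmetric spaces'', Amer. J. Math. {\bf 93} (1971), 753--809.

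\bibitem[Li52]{Li52} Lister, W.G., ``A structure theory of Lie triple systems'', Trans. Amer. Math.
Soc. {\bf 72} (1952), 217--242.

\bibitem[Lo75]{Lo75} Loos, O., {\it Jordan Pairs}, Lecture Notes in Math. {\bf 460}, Springer,
Berlin 1975.

\bibitem[Lo77]{Lo77} Loos, O., {\it Bounded symmetric domains and Jordan pairs}, Lecture Notes,
Irvine 1977.

\bibitem[Lo85]{Lo85} Loos, O., ``Charakterisierung symmetrischer R-R\"aume durch ihre
Einheitsgitter'', Math. Z. {\bf 189} (1985), 211--226.

\bibitem[Mo56]{Mo56} Mostow, G.D., ``Fully reducible subgroups of algebraic groups'', Amer. J. Math.
{\bf 78} (1956), 200--221.

\bibitem[Ne85]{Ne85} Neher, E., ``On the classification of Lie and Jordan triple systems'', Comm.
Algebra {\bf 13} (1985), 2615--2667.

\bibitem[Ta64]{Ta64} Taft, E.J., ``Orthogonal conjugacies in associative and Lie algebras'', Trans.
Amer. Math. Soc. {\bf 113} (1964), 18--29.

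\bibitem[Vo23]{Vo23} Voronetsky, E., ``Groups with $\mathsf{BC}_\ell$-commutator relations'',
arXiv: 2308.01225.

\end{thebibliography}

\end{document}
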